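\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Local triviality of endpoint maps]{Local triviality of endpoint maps and a theorem of Serre without regular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the endpoint map of an affine control system of step $s$, with the $W^{1,p}$ topology on trajectories. We prove that it is a locally trivial fiber bundle for $1<p<(s-2)/(s-3)$, and for every finite $p>1$ if $s\leq3$ or if there is no drift. The range is optimal: for every distribution of step $s\geq4$ there is a drift for which even path lifting fails at all the remaining exponents. All the fibers, including the singular ones, are topological Hilbert manifolds; if the drift is complete they are homeomorphic to the ordinary loop space. On a compact subriemannian manifold we deduce that every point is joined by infinitely many normal geodesics to a generic point, whether or not regular values exist, and to every point if the step is two.
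\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the topology of the space of \emph{horizontal} curves of a nonholonomic system. Let $M$ be a connected manifold of dimension $n\geq1$, let $x\in M$, and let $X_0,X_1,\ldots,X_d$ be smooth vector fields. A horizontal curve is a solution on $I=[0,1]$ of
\be\label{eq:control}
\dot\gamma=X_0(\gamma)+\sum_{i=1}^du_iX_i(\gamma),\qquad\gamma(0)=x.
\ee
The field $X_0$ is the \emph{drift}. The \emph{step} at a point $y$ is the least $s$ such that the brackets of $X_1,\ldots,X_d$ of length at most $s$ span $T_yM$. We assume that it is finite everywhere.

Fix $1<p<\infty$ and let $p'$ be the conjugate exponent. As in \cite{BL}, we identify a trajectory with its control and call $W^{1,p}$ topology the one induced by $L^p=L^p(I,\R^d)$. Let $\Omega\subset L^p$ be the open set of controls for which \eqref{eq:control} can be solved on $I$. The \emph{endpoint map} and its fibers are
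\[
F:\Omega\to M,\quad F(u)=\gamma(1),\qquad\Omega(y)=F^{-1}(y).
\]

Boarotto and Lerario \cite{BL} proved that $F$ is a Hurewicz fibration for $p$ below some threshold. Their argument gives the range $p<s/(s-1)$ in step $s$, and all $p$ if $X_0=0$. Our first result replaces the fibration by a bundle, and the threshold by
\[
p_s=\infty\quad(s\leq3),\qquad p_s=\frac{s-2}{s-3}\quad(s\geq4).
\]
Thus $p<p_s$ means $p'>s-2$. The two thresholds are compared in Table \ref{tab}.

\begin{table}[ht]
\begin{tabular}{c|ccccc}
$s$&2&3&4&5&6\\\hline
$s/(s-1)$&$2$&$3/2$&$4/3$&$5/4$&$6/5$\\
$p_s$&$\infty$&$\infty$&$2$&$3/2$&$4/3$
\end{tabular}
\medskip
\caption{The threshold of \cite{BL} and the optimal one.}\label{tab}
\end{table}

\begin{thmi}[The endpoint map is a fiber bundle]
Assume that the step is at most $s$ on $M$ and $1<p<p_s$, or that $X_0=0$ and $1<p<\infty$. Then $F:\Omega\to M$ is a locally trivial topological bundle, whose fiber is an open subset of a separable Banach space. In particular $F$ is a Hurewicz fibration.
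\end{thmi}

Neither completeness of the fields nor constancy of the rank is required. The threshold cannot be improved for any distribution.

\begin{thmi}[The critical exponent]
Assume that $X_1,\ldots,X_d$ are linearly independent at $x$ and have step $s\geq4$ there. There is a compactly supported drift such that, for every $p\geq p_s$, the map $F$ is not open and does not have the path lifting property.
\end{thmi}

The bundle property says that singular curves leave no trace on the topology of the fibers, not even locally.

\begin{cori}[The topological type of the fiber]
Under the hypotheses of the first theorem, every $\Omega(y)$ is a topological manifold modeled on $\ell^2$. If $X_0$ is complete, $\Omega(y)$ is homeomorphic to the space of all $W^{1,2}$ paths from $x$ to $y$.
\end{cori}

The idea of the proof is borrowed from the construction of the Brownian bridge. For the system $\dot\gamma=u$ in $\R^n$, the substitution $u=z+(y-\gamma)/(1-t)$ identifies $\Omega(y)$ with the whole space of $z\in L^p$, by Hardy's inequality. We construct a nonholonomic version of this feedback on dyadic time intervals, and switch it on only when the curve is certain to be captured by it. The exponent comes from the following balance. A control of $L^1$ norm $\epsilon$, spread over a time $\tau$, has $L^p$ norm $\epsilon\tau^{-1/p'}$ and moves the endpoint by $\epsilon^s$ in the worst direction. The first effect of the drift that cannot be compensated has size $\epsilon^2\tau$. Hence we need $\tau\lesssim\epsilon^{s-2}$, which is affordable when $p'>s-2$.

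We then turn to geodesics. Serre \cite{Serre} proved that two points of a compact riemannian manifold are joined by infinitely many geodesics. The subriemannian version in \cite{BL} requires $y$ to be a regular value of $F$, and it is now known that an endpoint map may have no regular values at all \cite{LRT,WZ}. We prove a version which is never empty. Goh curves, a special class of singular curves, are defined in Section \ref{sec:sub}.

\begin{thmi}[Serre's theorem without regular values]
Let $M$ be a compact subriemannian manifold and $x\in M$. There are normal geodesics of arbitrarily large length from $x$ to $y$:
\begin{enumerate}
\item[(i)] for every $y$ in a dense $G_\delta$ subset of $M$;
\item[(ii)] for every $y$ which is not the endpoint of a Goh curve starting at $x$.
\end{enumerate}
In particular this holds whenever the step is at most two at $x$ or at $y$.
\end{thmi}

We do not know whether infinitely many geodesics, possibly abnormal, join every pair of points in every compact subriemannian manifold. We also leave aside the exponent $p=1$, for which Hardy's inequality fails. The Hurewicz property in that case is due to Dominy and Rabitz \cite{DR}.

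\subsection{Related work}
Homotopy lifting for endpoint maps was obtained by Sarychev \cite{Sarychev} for the uniform topology, and then in \cite{DR,BL}. See \cite{LM} for closed curves and \cite{CMS} for a class of differential inclusions. The published version of \cite{BL} determines the homotopy type of all the fibers; we determine their homeomorphism type.

The number $(s-2)/(s-3)$ first appears in the work of Agrachev and Lee \cite[Theorem 3.2]{AL}, in a sufficient condition for the continuity of optimal costs (for $s=3$ they require $p\leq2$). The balance described above, and the need to treat separately the term of size $\epsilon\tau$, are already in their paper. They also give a planar counterexample for $p=2$, on which our drift is modeled.

Agrachev, Boarotto and Lerario \cite{ABL} proved Serre's theorem for generic structures of rank at least three. They need the singular curves to be non-Goh, strictly abnormal and of corank one; in (ii) only the first condition remains. Statement (i) is a minimax counterpart of the density theorems of Rifford and Tr\'elat \cite{RT} and Agrachev \cite{Agrachev} for minimizers. The link between finite index and the Goh condition is due to Agrachev and Sarychev \cite{AS}.

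\subsection{Structure of the paper}
In Section \ref{sec:bundle} we construct the feedback (Proposition \ref{prop:feedback}) and prove local triviality (Theorem \ref{thm:bundle}). Section \ref{sec:sharp} shows that the exponent is optimal. Geodesics are studied in Section \ref{sec:sub}. The Appendix recalls two standard tools used there.

\section{Topological properties of the endpoint map}\label{sec:bundle}
Since $p_s$ has the same value for all $s\leq3$, we assume in this section that $s\geq3$.

\subsection{Some preliminary results}
Let $\g=\g_1\oplus\cdots\oplus\g_s$ be the free nilpotent Lie algebra of step $s$ with generators $e_1,\ldots,e_d$, and let $N=\dim\g$. We denote by $*$ the Baker--Campbell--Hausdorff product, by $|\cdot|$ a euclidean norm, and we set
\[
\|c\|=\Big(\sum_{j=1}^s|c_j|^{2s/j}\Big)^{1/2s}.
\]
This function is subadditive, and $C^{-1}|c|\leq\|c\|\leq C|c|^{1/s}$ on bounded sets. We write $X_c$ for the vector field obtained by substituting $X_i$ for $e_i$ in the Lie polynomial $c$.

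For an integrable control $v$ on a compact interval, let $\ell(v)\in\g$ be the endpoint of the trajectory from $0$ of the left-invariant system $\sum v_ie_i$ on $(\g,*)$. The map $\ell$ is invariant under reparametrization, turns concatenations into products, and changes sign when the path is reversed. Its $j$-th component is a continuous homogeneous polynomial of degree $j$ on $L^1$.

Suppose that the $X_i$ are compactly supported fields on a euclidean space, and let $\mathcal E(q,v)$ be the endpoint of the trajectory from $q$ of the \emph{driftless} system $\sum v_iX_i$. The Chen--Strichartz formula \cite{Strichartz} gives, uniformly in $q$ and for $\|v\|_1$ bounded,
\be\label{eq:chen}
\mathcal E(q,v)=e^{X_{\ell(v)}}(q)+O(\|v\|_1^{s+1}).
\ee
Indeed, the two sides have the same expansion in iterated integrals up to order $s$.

\begin{lemma}[A homogeneous section]\label{lemma:section}
There is a continuous map $w:\g\times\R^d\to L^\infty(I,\R^d)$ such that $w=w(c,\mu)$ satisfies
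\[
\ell(w)=c,\qquad\int_0^1(1-t/2)\,w(t)\,dt=\mu,\qquad\|w\|_\infty\leq C(\|c\|+|\mu|).
\]
\end{lemma}
\begin{proof}
Let $E_1,\ldots,E_N$ be a homogeneous basis of $\g$, with nondecreasing degrees $j_\alpha$. Every $c$ can be written uniquely as $a_1E_1*\cdots*a_NE_N$. The coefficients are continuous in $c$, and $|a_\alpha|^{1/j_\alpha}\leq C\|c\|$ by homogeneity.

Divide $I$ into $N+d$ equal intervals. By Chow's theorem there are bounded controls $w_\alpha^\pm$, supported in the $\alpha$-th interval, with $\ell(w^\pm_\alpha)=\pm E_\alpha$. Then $w_0=\sum|a_\alpha|^{1/j_\alpha}w_\alpha^{\operatorname{sgn}a_\alpha}$ is continuous in $c$ and $\ell(w_0)=c$.

On the $(N+i)$-th interval choose a bounded function $h_i$ with $\int h_i=0$ and $\int(1-t/2)h_i=1$. Every multiple of $h_ie_i$ has $\ell=0$. It suffices to set $w=w_0+\sum b_ih_ie_i$, where $b=\mu-\int(1-t/2)w_0$.
\end{proof}

We say that $X_1,\ldots,X_d$ are \emph{free} at $y$ if $c\mapsto X_c(y)$ is an isomorphism from $\g$ to $T_yM$. The following theorem will reduce the general case to this one.

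\begin{thm}[Rothschild and Stein \cite{RS}; see also Theorem 4 of \cite{HM}]\label{thm:RS}
If the step at $y_0$ is at most $s$, there are smooth maps $a_i$ from a neighborhood of $(y_0,0)\in M\times\R^{N-n}$ to $\R^{N-n}$ such that the fields $X_i+a_i\cdot\partial_\xi$, $i=1,\ldots,d$, are free at $(y_0,0)$.
\end{thm}

\subsection{The feedback}\label{sec:feedback}
In this subsection the fields are free at $y_0$, and we work in a chart centered at $y_0$. Only short arcs near $y_0$ will occur, so we may regard $X_0,\ldots,X_d$ as compactly supported fields on $\R^N$. All constants are independent of $k$, $y$ and the controls.

Let $\Theta_y(c)=e^{X_c}(y)$, and let $\zeta_y$ be the local inverse of $\Theta_y$ with $\zeta_y(y)=0$. Fix a closed ball $V_0$ centered at $y_0$ such that $\zeta_y(P)$ is smooth in $(P,y)\in V_0\times V_0$. Define linear maps $Z(y):\R^d\to\R^N$ and $L_y:\R^d\to\g$ by
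\[
Z(y)\nu=\sum_i\nu_i[X_i,X_0](y)=X_{L_y\nu}(y).
\]
For $k\geq0$ we set
\[
\tau_k=2^{-k},\quad t_k=1-\tau_k,\quad I_k=[t_k,t_{k+1}),\quad
\eta_k=\begin{cases}\tau_k^{1/(s-2)}&\text{if }X_0\neq0,\\0&\text{if }X_0=0,\end{cases}
\]
and we write $u_k$ for the restriction of a control $u$ to $I_k$. We also put
\[
m(v)=\int(1-t)v(t)\,dt,\qquad|(c,\nu)|_k=\big(\|c\|^{2s}+|\nu/\tau_k|^{2s}\big)^{1/2s}.
\]

Along a trajectory $\gamma$ with control $u$, consider the point $P(t)=e^{(1-t)X_0}(\gamma(t))$ at which it would end if the control were switched off at time $t$. We write $P_k=P(t_k)$. This point solves $\dot P=\sum u_iY_i(t,P)$, where
\be\label{eq:Y}
Y_i(t,\cdot)=(e^{(1-t)X_0})_*X_i=X_i+(1-t)[X_i,X_0]+O((1-t)^2).
\ee

\begin{lemma}\label{lemma:step}
Let $k$ be large, $\epsilon\geq\eta_k$ small, and $y\in\frac12V_0$. Let $t,t'\in[t_k,1]$, and let $v$ be the control between these two times, with $\|v\|_1\leq\epsilon$. If $\zeta_y(P(t))=c+L_y\nu$ with $|(c,\nu)|_k\leq\epsilon$, then $P(t')\in V_0$ and
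\[
\zeta_y(P(t'))=c*(\pm\ell(v))+L_y(\nu\pm m(v))+O\big(\epsilon^{s-1}(\epsilon^2+\eta_k)\big),
\]
where $\pm$ is the sign of $t'-t$.
\end{lemma}
\begin{proof}
Write $\tau=\tau_k$, and use $\approx$ for equality up to the stated error. Terms of size $\epsilon^{s+1}$ are negligible. If $X_0\neq0$, then $\tau\leq\eta_k\leq\epsilon$, so that
\[
\epsilon\tau^2\leq\epsilon^2\tau=\epsilon^2\eta_k^{s-2}\leq\epsilon^{s-1}\eta_k
\]
is negligible too. If $X_0=0$, then $Z=0$, $L_y=0$ and $Y_i=X_i$, and no error involving $\tau$ arises below.

Let $t<t'$. The whole arc stays within $O(\epsilon)$ of $y$. By \eqref{eq:Y} and Gronwall's inequality, it stays within $O(\epsilon\tau)$ of the driftless trajectory $Q$ with the same initial point and control. Subtracting the two integral equations gives
\[
P(t')-Q(t')=\int\sum_iv_i\big(X_i(P)-X_i(Q)\big)+\int(1-r)Z(P(r))v(r)\,dr+O(\epsilon\tau^2).
\]
The first integral is $O(\epsilon^2\tau)$ and the second is $Z(y)m(v)+O(\epsilon^2\tau)$. Hence
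\be\label{eq:a}
P(t')\approx\mathcal E(P(t),v)+Z(y)m(v).
\ee
If $|c'|=O(\epsilon)$ and $|\nu'|=O(\epsilon\tau)$, Taylor's formula and Gronwall's inequality give, respectively,
\be\label{eq:b}
\Theta_y(c'+L_y\nu')\approx\Theta_y(c')+Z(y)\nu',\qquad
\mathcal E(q+Z(y)\nu',v)\approx\mathcal E(q,v)+Z(y)\nu'.
\ee

Now let $w=w(c,0)$. By \eqref{eq:b} and \eqref{eq:chen} we have $P(t)\approx\mathcal E(y,w)+Z(y)\nu$. Insert this in \eqref{eq:a}, and apply \eqref{eq:chen} to the concatenation of $w$ and $v$:
\begin{align*}
P(t')&\approx\mathcal E(\mathcal E(y,w),v)+Z(y)(\nu+m(v))\\
&\approx\Theta_y(c*\ell(v))+Z(y)(\nu+m(v))\approx\Theta_y\big(c*\ell(v)+L_y(\nu+m(v))\big).
\end{align*}
We conclude by applying the Lipschitz map $\zeta_y$. For $t'<t$ the same computation applies to the reversed arc, for which $\ell(v)$ and $m(v)$ change sign.
\end{proof}

For $P,y\in V_0$ we measure the distance from $P$ to the target $y$ at time $t_k$ by
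\[
\rho_k(P,y)=\min\big\{|(c,\nu)|_k\ :\ c+L_y\nu=\zeta_y(P)\big\}.
\]
It satisfies
\be\label{eq:rho}
C^{-1}|P-y|\leq\rho_k(P,y)\leq\|\zeta_y(P)\|.
\ee
Writing $\nu=\tau_k\mu$, we are minimizing the function
\[
\mu\mapsto\|\zeta_y(P)-\tau L_y\mu\|^{2s}+|\mu|^{2s}
\]
for $\tau=\tau_k$. This function is strictly convex and coercive. So the minimizer $\mu$ is unique, and both $\mu$ and $c=\zeta_y(P)-\tau L_y\mu$ are continuous functions of $(P,y,\tau)$ on the compact set $V_0\times V_0\times[0,1]$. The \emph{feedback} is the control on $I_k$ given by
\[
\sigma_k(P,y)(t)=\frac{2}{\tau_k}\,w(-c,-\mu)\Big(\frac{2(t-t_k)}{\tau_k}\Big).
\]
By Lemma \ref{lemma:section}, $\ell(\sigma_k)=-c$ and $m(\sigma_k)=-\nu$.

\begin{prop}[The feedback]\label{prop:feedback}
There are $K\geq1$, $\epsilon_0>0$ and $k_0$ such that the following holds for $k\geq k_0$ and $y\in\frac12V_0$.
\begin{enumerate}
\item[(a)] The map $\sigma_k$ is continuous with values in $L^p(I_k)$, and
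\[
\|\sigma_k\|_1\leq K\rho_k,\qquad\|\sigma_k\|_p\leq K\tau_k^{-1/p'}\rho_k.
\]
Moreover $\|\sigma_k(P,y)-\sigma_k(P,y_0)\|_1\to0$ as $y\to y_0$, uniformly in $k$ and $P$.
\item[(b)] If $P_k\in V_0$ and $\rho_k(P_k,y)+\|z_k\|_1+\eta_k\leq\epsilon_0$, then the trajectory with control $\sigma_k(P_k,y)+z_k$ is defined on $I_k$, $P_{k+1}\in V_0$, and
\[
\rho_{k+1}(P_{k+1},y)\leq\tfrac14\rho_k(P_k,y)+K(\|z_k\|_1+\eta_k).
\]
\item[(c)] If a trajectory with control $u$ ends at $y$ and $\int_{t_k}^1|u|+\eta_k\leq\epsilon_0$, then $P_k\in V_0$ and
\[
\rho_k(P_k,y)\leq K\Big(\int_{t_k}^1|u|+\eta_k\Big).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Lemma \ref{lemma:section} and the uniform continuity of $(c,\mu)$.

For (b), put $\rho=\rho_k(P_k,y)$, $\delta=\|z_k\|_1$ and $\epsilon=C_1(\rho+\delta+\eta_k)$. Here $C_1\geq1$ is a constant such that $\|\sigma_k\|_1+\delta\leq\epsilon$. Since $m(\sigma_k)=-\nu$, Lemma \ref{lemma:step} gives
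\[
\zeta_y(P_{k+1})=c'+L_ym(z_k),\qquad c'=c*\ell(\sigma_k+z_k)+O\big(\epsilon^{s-1}(\epsilon^2+\eta_k)\big).
\]
The $j$-th component of $c*\ell(v)$ is a weighted homogeneous polynomial of degree $j$ in $(c,v)$. For $\|c\|,\|v\|_1\leq\epsilon$ it is therefore $C\epsilon^{j-1}$-Lipschitz in $v$, and it vanishes at $v=\sigma_k$. Thus
\[
|c'_j|\leq C\epsilon^{j-1}b,\qquad\text{where }b=\delta+\epsilon^2+\eta_k\leq3\epsilon.
\]
Also $|m(z_k)|\leq2\tau_{k+1}\delta$. By Young's inequality, for every $\kappa>0$,
\[
\rho_{k+1}(P_{k+1},y)\leq|(c',m(z_k))|_{k+1}\leq C\epsilon^{1-1/s}b^{1/s}\leq\kappa\epsilon+C_\kappa b.
\]
Take $\kappa=1/(8C_1)$, and then $\epsilon_0$ so small that $C_\kappa\epsilon^2\leq\kappa\epsilon$. This proves (b).

For (c), apply Lemma \ref{lemma:step} backwards from $t=1$, with $(c,\nu)=0$, $v=u|_{[t_k,1]}$ and $\epsilon=\|v\|_1+\eta_k$. We obtain $\zeta_y(P_k)=-\ell(v)-L_ym(v)+O(\epsilon^s)$. The claim follows, because $\|\ell(v)\|\leq C\epsilon$ and $|m(v)|\leq\tau_k\epsilon$.
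\end{proof}

\subsection{The bundle property and its consequences}
The main theorem is local on the base.

\begin{thm}\label{thm:bundle}
Let the step at $y_0$ be at most $s$, and assume that $p<p_s$ or $X_0=0$. There are a neighborhood $W$ of $y_0$, an open set $G\subset\R^{N-n}\times L^p$ and a homeomorphism $\Phi:W\times G\to F^{-1}(W)$ such that $F\circ\Phi$ is the projection on $W$.
\end{thm}
\begin{proof}
\emph{Step 1: reduction to the free case.} Lift the fields to $M\times\R^{N-n}$ by Theorem \ref{thm:RS}, after cutting off the maps $a_i$ so that they have compact support. The drift is lifted with no component along $\xi$. For $u\in\Omega$, the equation $\dot\xi=\sum u_ia_i(\gamma,\xi)$ has a unique solution on $I$ with $\xi(1)=0$, and it depends continuously on $u$. Therefore $\Omega$ is homeomorphic, over $M$, to the space of lifted trajectories which start in $A=\{x\}\times\R^{N-n}$ and end in $M\times\{0\}$.

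It is thus enough to prove the theorem when the fields are free at $y_0$ and the initial point $a$ varies in a subset $A$ of the manifold. The trajectories are then pairs $(a,u)$, and we look for an open set $G\subset A\times L^p$. Restricting the trivialization over $M\times\{0\}$ gives the general statement.

The hypothesis on $p$ is used only through the fact that
\[
h_k=\tau_k^{-1/p'}\eta_k\quad\text{is a sequence in }\ell^p.
\]

\emph{Step 2: the recursion.} Using \eqref{eq:rho} and Proposition \ref{prop:feedback}(a), choose in this order:
\begin{itemize}
\item a closed ball $V\subset\frac12V_0$ centered at $y_0$, with $\|\zeta_y(P)\|\leq\epsilon_0/2$ on $V\times V$;
\item a number $0<r\leq\epsilon_0/2$ such that $\rho_k(P,y_0)\leq2r$ implies $P\in\frac12V$;
\item a larger $k_0$, so that $\eta_k\leq r/(12K)$ for $k\geq k_0$;
\item an open neighborhood $W\subset V$ of $y_0$ such that, for all $y\in W$, $P\in V$ and $k\geq k_0$,
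\[
\|\zeta_{y_0}(y)\|<\frac r2,\qquad\|\sigma_k(P,y)-\sigma_k(P,y_0)\|_1\leq\frac r{48K}.
\]
\end{itemize}
Let $\chi$ be equal to $1$ on $[0,r/2]$, equal to $0$ on $[r,\infty)$, and affine in between. If $k\geq k_0$ and $q=e^{-\tau_kX_0}(P)$ with $P\in V$, set
\begin{align*}
r_k(q)&=\min\{2r,\rho_k(P,y_0)\},\\
f_k(q)&=\chi(r_k(q)/2)\,\sigma_k(P,y_0),\\
g_k(q,y)&=\chi(r_k(q))\,\big(\sigma_k(P,y)-\sigma_k(P,y_0)\big).
\end{align*}
In all other cases set $r_k=2r$ and $f_k=g_k=0$. These maps are continuous on the whole manifold. For $z\in L^p$ put
\[
\theta_k(z)=12K\sup_{j\geq k}\|z_j\|_1.
\]
This is continuous in $z$, nonincreasing in $k$, and tends to $0$ as $k\to\infty$.

Given $(y,a,z)\in W\times A\times L^p$, we define a control $u$ and its trajectory $\gamma$ from $a$, one interval at a time and for as long as the trajectory exists, by
\be\label{eq:law}
u_k=z_k+f_k(q_k)+\chi(\theta_k(z))\,g_k(q_k,y),\qquad q_k=\gamma(t_k).
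\ee
Call $k$ a \emph{capturing} index if $q_k$ is defined, $r_k(q_k)<r$ and $\theta_k(z)<r$. Before the first capturing index the last term of \eqref{eq:law} vanishes, so up to that index the recursion does not involve $y$. Consequently
\[
G=\{(a,z)\ :\ \text{there is a capturing index}\}
\]
\emph{does not depend on $y$}. It is open, by continuous dependence in finitely many steps of the recursion.

\emph{Step 3: a captured trajectory ends at $y$.} If $k$ is capturing, then $u_k$ differs from $\sigma_k(P_k,y_0)$ by at most $r/(6K)$ in $L^1$. Proposition \ref{prop:feedback}(b), with target $y_0$, gives
\[
\rho_{k+1}(P_{k+1},y_0)\leq\frac r4+K\Big(\frac r{6K}+\frac r{12K}\Big)=\frac r2.
\]
So all later indices are capturing, with $r_j(q_j)\leq r/2$, and the recursion never stops. As soon as $\theta_k(z)<r/2$ as well, \eqref{eq:law} becomes
\be\label{eq:pure}
u_k=z_k+\sigma_k(P_k,y).
\ee
Thus \eqref{eq:pure} holds for all $k\geq l$, and the same $l$ works in a neighborhood of $(y,a,z)$.

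For such $k$, the choice of $V$ allows us to apply Proposition \ref{prop:feedback}(b) with target $y$. Put $b_k=\tau_k^{-1/p'}\rho_k(P_k,y)$. Since $\|z_k\|_1\leq\tau_k^{1/p'}\|z_k\|_p$, we get
\[
b_{k+1}\leq\tfrac12b_k+2K(\|z_k\|_p+h_k),
\]
and hence
\be\label{eq:forward}
\|(b_k)_{k\geq l}\|_{\ell^p}\leq2b_l+4K\big(\|z\|_{L^p(t_l,1)}+\|(h_k)_{k\geq l}\|_{\ell^p}\big).
\ee
As $\|\sigma_k(P_k,y)\|_p\leq Kb_k$, the control $u$ belongs to $L^p$. Moreover $P_k\to y$ by \eqref{eq:rho}, so the trajectory extends to $I$ and ends at $y$. We define $\Phi(y,a,z)=(a,u)$.

Each $u_k$ is continuous in $(y,a,z)$. The right-hand side of \eqref{eq:forward} tends to $0$ as $l\to\infty$, and for fixed $l$ it is continuous in $(y,a,z)$. Therefore $\|u\|_{L^p(t_l,1)}$ can be made arbitrarily small on a neighborhood of any given point. This proves that $\Phi$ is continuous.

\emph{Step 4: the inverse.} Let $(a,u)$ be a trajectory ending at $y\in W$. We show that exactly one $z\in L^p$ satisfies \eqref{eq:law} for all $k$, the points $q_k$ being now taken along the given trajectory.

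Since $P_k\to y$, we have $r_k(q_k)<r/2$ for large $k$. Any solution $z$ has $\theta_k(z)\to0$, so by \eqref{eq:pure} it agrees for large $k$ with
\[
z_k^*=u_k-\sigma_k(P_k,y).
\]
Define $b_k$ as in Step 3. Proposition \ref{prop:feedback}(c) and H\"older's inequality give, for large $k$,
\[
b_k\leq K\Big(\sum_{j\geq k}2^{-(j-k)/p'}\|u_j\|_p+h_k\Big).
\]
The sum is a convolution with a summable sequence, because $p>1$. So for large $l$
\be\label{eq:backward}
\|z^*\|_{L^p(t_l,1)}\leq C\big(\|u\|_{L^p(t_l,1)}+\|(h_k)_{k\geq l}\|_{\ell^p}\big).
\ee
In particular, for $l$ large enough, $z^*$ does solve \eqref{eq:law} for all $k\geq l$. By \eqref{eq:backward} and the bound $|P_k-y|\leq C\int_{t_k}^1|u|$, the same $l$ works in a neighborhood of $(a,u)$.

The remaining components are found by downward induction. Suppose that $z_j$ is known for $j>k$. Then \eqref{eq:law} says that
\[
z_k=u_k-f_k(q_k)-\lambda\,g_k(q_k,y),\qquad\lambda=\chi(\theta_k(z)).
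\]
This is a fixed point equation for $\lambda\in[0,1]$, with Lipschitz constant at most
\[
\frac2r\cdot12K\cdot\frac r{48K}=\frac12.
\]
It has a unique solution, which depends continuously on the data. Thus $z$ exists and is unique. It depends continuously on $(a,u)$: this holds on $[t_l,1]$ by \eqref{eq:backward} and the continuity of each $z_k^*$, and then on the earlier intervals by the induction.

Finally, $u$ is the output of the recursion for $(y,a,z)$, and all large indices are capturing. Hence $(a,z)\in G$, and $(a,u)\mapsto(y,a,z)$ is a continuous inverse of $\Phi$.
\end{proof}

A locally trivial bundle over a manifold is a Hurewicz fibration \cite{Hurewicz}, so the first theorem of the Introduction is proved. Let $\mathcal P$ be the space of continuous paths starting at $x$, and let $\mathcal P(y)$ be the subspace of those ending at $y$.

\begin{cor}\label{cor:type}
Assume that the hypotheses of Theorem \ref{thm:bundle} hold at every point. Then every $\Omega(y)$ is a topological manifold modeled on $\ell^2$. If $X_0$ is complete, the natural map $\Omega(y)\to\mathcal P(y)$ is a homotopy equivalence, and $\Omega(y)$ is homeomorphic to the space of all $W^{1,2}$ paths from $x$ to $y$.
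\end{cor}
\begin{proof}
Every separable infinite-dimensional Banach space is homeomorphic to $\ell^2$ \cite{Kadec}, which gives the first claim.

If $X_0$ is complete, the homotopy $u\mapsto u\,1_{[0,\lambda]}$ contracts $\Omega$. So $\Omega\to\mathcal P$ is a fiber-preserving map between Hurewicz fibrations with contractible total spaces, and it is a fiber homotopy equivalence \cite{Dold}. The $W^{1,2}$ paths from $x$ to $y$ form a separable Hilbert manifold, which is homotopy equivalent to $\mathcal P(y)$ \cite{Palais}. Finally, homotopy equivalent separable $\ell^2$-manifolds are homeomorphic \cite{HS}.
\end{proof}

\begin{remark}[Critical points of the $p$-Energy]
It is shown in \cite{BL} that, for $M$ compact, the $p$-Energy has infinitely many critical points on each regular fiber. The restriction on $p$ enters that proof only through the fibration property. The result therefore holds for $1<p<p_s$, and in particular for the usual Energy of any affine system of step at most three.
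\end{remark}

\section{The critical exponent}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Let $X_1,\ldots,X_d$ be linearly independent at $x$, with step $s\geq4$ at $x$. There are coordinates $z$ centered at $x$ and a compactly supported drift with $X_0(x)=0$ such that
\[
z_n(F(u))\geq0\quad\text{whenever }\|u\|_{p_s}\text{ is small enough.}
\]
Consequently, for $p\geq p_s$, the map $F$ is not open at $0$, and the path $t\mapsto(0,\ldots,0,-t)$ has no lift starting at $0$.
\end{thm}
\begin{proof}
Let $1=w_1=\cdots=w_d<w_{d+1}\leq\cdots\leq w_n=s$ be the weights at $x$. Write $z=(z',z'')$ with $z'\in\R^d$, and let $\|z\|=\max|z_j|^{1/w_j}$. We use the following facts from \cite[Chapter 2]{Jean}. Privileged coordinates exist, and they are exactly those in which $\|z\|$ is comparable to the Carnot--Carath\'eodory distance from $x$. In such coordinates, the Taylor series of $X_iz_j$ contains only monomials of weighted degree at least $w_j-1$.

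Starting from any privileged coordinates, define new ones by the parametrization
\[
(z',z'')\mapsto e^{z_1X_1+\cdots+z_dX_d}(0,z'').
\]
This point is at distance at most $|z'|$ from $(0,z'')$, and $|z'|$ is bounded by a multiple of its distance from $x$. So the new coordinates are again privileged. In them $X_i=\partial_{z_i}$ on $\{z'=0\}$. For $j>d$ the function $X_iz_j$ thus vanishes on $\{z'=0\}$, and its derivatives along $z'$ are $O(\|z\|^{w_j-2})$. Hence
\be\label{eq:coeff}
|X_iz_j|\leq C|z'|\,\|z\|^{w_j-2},\qquad j>d.
\ee

We choose $X_0=|z'|^2\partial_{z_n}$ near $x$. Let $\kappa=\|u\|_{p_s}\leq1$ be small, so that the trajectory $z(t)$ stays near $x$, and put
\[
A=\int_0^1|z'|^2,\quad B=\int_0^1|z'||u|,\quad D=\max_I\|z\|,\quad H=\max_I|z'|.
\]
Since $|\dot z'|\leq C|u|$, we have $H^2\leq CB$. By \eqref{eq:coeff},
\[
|z_j|\leq CBD^{w_j-2}\quad(d<j<n),\qquad|z_n|\leq A+CBD^{s-2},
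\]
and also
\be\label{eq:zn}
z_n(1)\geq A-CBD^{s-2}.
\ee
Looking at a coordinate which realizes $D$, we find that $D\leq C(B^{1/2}+A^{1/s})$.

The exponent conjugate to $p_s$ is $a=s-2\geq2$. Differentiating $|z'|^{1+2/a}$ and using H\"older's inequality,
\[
H^{1+2/a}\leq C\int_0^1|z'|^{2/a}|u|\leq C\kappa A^{1/a}.
\]
Since $1+2/a=s/a$, this gives $H\leq CA^{1/s}$. Then
\[
B\leq\kappa\Big(\int_0^1|z'|^a\Big)^{1/a}\leq\kappa\,(H^{a-2}A)^{1/a}\leq C\kappa A^{2/s}.
\]
It follows that $D\leq CA^{1/s}$, and \eqref{eq:zn} yields $z_n(1)\geq(1-C\kappa)A\geq0$. The last assertion holds because $F(0)=x$ and $\|u\|_{p_s}\leq\|u\|_p$.
\end{proof}

Theorems \ref{thm:bundle} and \ref{thm:sharp} together give an exact criterion.

\begin{cor}
Let $X_1,\ldots,X_d$ be everywhere linearly independent, with maximal step $s$, and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p<p_s$;
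\item[(ii)] $F$ is open for every drift and every base point;
\item[(iii)] $F$ is a Hurewicz fibration for every drift and every base point;
\item[(iv)] $F$ is a locally trivial bundle for every drift and every base point.
\end{enumerate}
\end{cor}

\section{The subriemannian case}\label{sec:sub}
From now on $M$ is compact, $X_0=0$ and $p=2$. Then $\Omega=L^2$, the map $F$ is smooth, and the Energy is $J(u)=\frac12\|u\|_2^2$. Every subriemannian structure on $M$ can be generated by finitely many vector fields in this way \cite{ABB}.

\subsection{Geodesics}
We recall some facts from \cite{ABB}. A control is \emph{normal} if $u=\lambda\circ d_uF$ for some $\lambda\in T^*_{F(u)}M$. Its trajectory is then a geodesic, that is, a locally minimizing curve of constant speed, and has length $\|u\|_2$. Normal geodesics are the projections of the integral curves of the Hamiltonian $H(\lambda)=\frac12\sum\langle\lambda,X_i\rangle^2$. For an initial covector $\xi\in T_x^*M$, let $u_\xi$ be the corresponding control and $\lambda(\xi)$ the final covector. Then
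\be\label{eq:normal}
u_\xi=\lambda(\xi)\circ d_{u_\xi}F,\qquad J(u_\xi)=H(\xi)=H(\lambda(\xi)),\qquad F(u_\xi)=\exp_x(\xi).
\ee

Given a control $u$, let $g_i^t$ be the push-forward of $X_i$ by the flow of $u$ from time $t$ to time $1$. The trajectory of $u$, constant or not, is a \emph{Goh curve} if some nonzero $\lambda\in T^*_{F(u)}M$ annihilates all the $g_i^t$ and all the $[g_i^t,g_j^t]$, for every $t\in I$.

\begin{lemma}\label{lemma:exp}
The regular points of $\exp_x$ are dense in $T_x^*M$.
\end{lemma}
\begin{proof}
Otherwise there is an open set $V$ on which $\exp_x$ is a submersion, with connected fibers, onto a submanifold $S$ of dimension $r<n$. Differentiating in \eqref{eq:normal} gives $dH=\lambda(\xi)\circ d\exp_x$ on $V$. Hence $H=h\circ\exp_x$ for a smooth function $h$ on $S$, and $\lambda(\xi)$ restricts to $dh$ on $TS$.

Fix $q\in S$. The immersion $\xi\mapsto\lambda(\xi)$ sends the fiber over $q$ into the affine space
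\[
\{\lambda\in T_q^*M\ :\ \lambda|_{T_qS}=d_qh\}.
\]
Both have dimension $n-r$, so the image is open in this space. On the image the quadratic form $H$ is constant, equal to $h(q)$. Therefore $H$ vanishes on the annihilator of $T_qS$, which means that every $X_i(q)$ is tangent to $S$. As $q\in S$ is arbitrary, all the brackets are tangent to $S$. This contradicts the finiteness of the step.
\end{proof}

\subsection{Critical points of a penalized Energy}
The fiber $\Omega(y)$ need not be a smooth manifold, so we let the endpoint vary. We fix a chart around $y$ and regard covectors as linear functions in this chart.

\begin{prop}\label{prop:minimax}
For every $y\in M$ and $E>0$ there are $E'$ and $k$ with the following property. Every neighborhood of $y$ contains the endpoint of a normal control $u=\lambda\circ d_uF$ such that $E\leq J(u)\leq E'$ and the form
\[
Q(v)=\|v\|_2^2-d_u^2(\lambda\circ F)(v,v)
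\]
has negative index at most $k$ on $L^2$.
\end{prop}
\begin{proof}
Take coordinate balls $O_1\Subset O_0$ centered at $y$, and let $\mathcal P(O_0)$ be the space of paths in $\mathcal P$ which end in $O_0$. We use rational homology. By Corollary \ref{cor:type}, $H_*(\Omega(y))\to H_*(\mathcal P(O_0))$ is an isomorphism. This space is infinite-dimensional. If $\pi_1(M)$ is infinite, this is seen in degree zero. Otherwise it is Serre's theorem \cite{Serre} on the loop space of the compact universal cover.

The trajectories in $\mathcal K=F^{-1}(\overline O_1)\cap\{J\leq E+1\}$ are equicontinuous. Replace them by geodesic polygons of an auxiliary riemannian metric, with a fixed large number of vertices. This shows that $\mathcal K\to\mathcal P(O_0)$ factors, up to homotopy, through a compact subset of a finite-dimensional manifold of polygons. Its image in homology is therefore finite-dimensional. Choose a class $\alpha\in H_j(\Omega(y))$ outside this image, and let $c_0$ be the maximum of $J$ on a cycle in $\Omega(y)$ representing $\alpha$.

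Let $O\subset O_1$ be a ball centered at $y$. Choose a smooth $\psi:M\to[0,1]$ with $\{\psi>0\}=O$ and $\psi(y)=1$. Set $\Psi=\psi\circ F$, and consider
\[
R=\frac{J-E}{\Psi}\qquad\text{on }U=F^{-1}(O).
\]
We give $U$ the metric $\Psi^{-2}\langle\cdot,\cdot\rangle$. This metric is complete, because it dominates the $L^2$ metric and $\log\Psi$ is Lipschitz for it on $L^2$-bounded sets.

Every cycle representing $\alpha$ in $U$ contains a point where $J>E+1$, and there $R>1$. The minimax value $c$ of $R$ over these cycles thus satisfies $1\leq c\leq c_0$.

We check the Palais--Smale condition at positive levels. In our metric the norm of $d_uR$ is $\|u-R(u)\,d_u\Psi\|_2$. Suppose that this norm tends to $0$ along a sequence $u_i$ with $R(u_i)\to c'>0$. Since $J=E+R\Psi$, the sequence is bounded, and we may assume $u_i\rightharpoonup u$. By Lemma \ref{lemma:variations}, $d_{u_i}\Psi\to d_u\Psi$ in norm. Hence $u_i\to u=c'd_u\Psi$ strongly, and $J(u)\geq E>0$. So $d\psi$ does not vanish at $F(u)$, which forces $u\in U$.

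At a critical point of positive level $c'$, the Hessian of $R$ is a positive multiple of $\|v\|_2^2-c'd_u^2\Psi(v,v)$. It is Fredholm by Lemma \ref{lemma:variations}. Proposition \ref{prop:index} now gives a critical point $u\in U$ at level $c$, of Morse index at most $j$. It is normal, with $\lambda=c\,d_{F(u)}\psi$, and $E\leq J(u)\leq E+c_0$. The kernel of $d_uF$ has codimension at most $n$, and on it the Hessian is a positive multiple of $Q$. We may therefore take $E'=E+c_0$ and $k=j+n$, which do not depend on $O$.
\end{proof}

\subsection{Serre's theorem}

\begin{thm}\label{thm:serre}
The set of $y\in M$ which are joined to $x$ by normal geodesics of arbitrarily large length contains a dense $G_\delta$ subset of $M$. It also contains every point which is not the endpoint of a Goh curve starting at $x$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:minimax}, the set $\exp_x(\{H>E\})$ is dense in $M$ for every $E$. By Lemma \ref{lemma:exp}, the image of the regular points in $\{H>E\}$ is then open and dense. The first assertion follows by intersecting over $E\in\mathbb N$.

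For the second, fix $y$ and $E$. Proposition \ref{prop:minimax} gives normal controls $u_i=\lambda_i\circ d_{u_i}F$ with $F(u_i)\to y$ and $E\leq J(u_i)\leq E'$, whose forms $Q_i$ have index at most $k$. We may assume that $u_i\rightharpoonup u\in\Omega(y)$.

If a subsequence of $\lambda_i$ converges, then by Lemma \ref{lemma:variations} the corresponding $u_i$ converge strongly. In this case $u$ is a normal control from $x$ to $y$ with $J(u)\geq E$, as required.

Otherwise $|\lambda_i|\to\infty$, and we may assume $\lambda_i/|\lambda_i|\to\lambda$. We show, following \cite{AS}, that the trajectory of $u$ is a Goh curve. In the limit $\lambda\circ d_uF=0$, so $\lambda$ annihilates all the $g_a^t$. Moreover $Q_i/|\lambda_i|\to-d_u^2(\lambda\circ F)$. Hence $d_u^2(\lambda\circ F)$ is not positive definite on any subspace of dimension $k+1$.

Suppose that $\omega=\langle\lambda,[g_a^{t_0},g_b^{t_0}]\rangle\neq0$ for some $a,b,t_0$. By continuity we may take $t_0<1$. Let $v_0,\ldots,v_k$ be controls supported in disjoint subintervals of $I$, each of which traces a circle of signed area $\operatorname{sgn}\omega$ in the $(a,b)$-plane. For $v=\sum\beta_jv_j$, put $v^\delta(t)=\delta^{-1}v((t-t_0)/\delta)$. The $v_j$ have zero mean, so \eqref{eq:second} gives
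\[
\lim_{\delta\to0}d_u^2(\lambda\circ F)(v^\delta,v^\delta)=2|\omega|\sum_j\beta_j^2.
\]
For small $\delta$ this produces a positive definite subspace of dimension $k+1$, a contradiction.
\end{proof}

Taking $t=0$ and $t=1$ in the definition shows that the step is at least three at both ends of a Goh curve. We obtain the following extension of the contact and fat cases of \cite{BL}.

\begin{cor}[The step-two case]
If the step is at most two at $x$ or at $y$, then infinitely many normal geodesics join $x$ to $y$.
\end{cor}

\section{Appendix}
We state here the two known results used in Section \ref{sec:sub}, in the notation of that section.

\begin{lemma}[Variations of the endpoint map]\label{lemma:variations}
Let $y=F(u)$ and let $f$ be smooth near $y$. Then
\begin{align}
d_u(f\circ F)v&=\int_0^1\sum_av_a(t)\,(g_a^tf)(y)\,dt,\notag\\
d_u^2(f\circ F)(v,v)&=2\iint_{t<t'}\sum_{a,b}v_a(t)v_b(t')\,(g_a^tg_b^{t'}f)(y)\,dt\,dt'.\label{eq:second}
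\end{align}
The kernels are continuous in $t,t'$, so the second differential is a compact form. If $u_i\rightharpoonup u$, then $F(u_i)\to F(u)$ and the kernels converge uniformly. In particular the first and second differentials converge in norm.
\end{lemma}
\begin{proof}
The point $F(u+v)$ is the endpoint of the trajectory of $\sum v_ag_a^t$ starting at $y$. Expanding in iterated integrals gives the two formulas. Weak convergence of controls implies uniform convergence of trajectories \cite[Appendix]{BL}. The variational equations of the flow are again affine in the control, so the same result applies to them. Hence the fields $g_a^t$ converge in $C^1$, uniformly in $t$.
\end{proof}

\begin{prop}[Minimax with an index bound; \cite{LS}, {\cite[Chapter 10]{Ghoussoub}}]\label{prop:index}
Let $R$ be a smooth function on a complete Hilbert manifold $U$, and let $\alpha\in H_j(U;\mathbb Q)$. Let $c$ be the infimum of $\max R$ over the cycles representing $\alpha$, and suppose that $c$ is finite. Assume that, at all levels near $c$, the Palais--Smale condition holds and the Hessians at critical points are Fredholm. Then $R$ has a critical point at level $c$ of Morse index at most $j$.
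\end{prop}

Indeed, otherwise all the critical points with value near $c$ have index larger than $j$. After a Marino--Prodi perturbation \cite{MP} they become nondegenerate. Crossing the level $c$ then attaches only cells of dimension larger than $j$, so $\alpha$ can be represented below $c$, contrary to the definition of $c$.

\end{document}
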